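\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\title{How to choose the computable models of an Ehrenfeucht theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an Ehrenfeucht theory and any set of its countable models with arithmetical elementary diagrams, we construct a theory in a finite signature that has the same pattern of countable models and whose computable models are exactly the chosen ones. In particular, each of the eight sets of models of a theory with three countable models can be the set of its computable models.
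\end{abstract}
\maketitle

\section{Introduction}
A classical theorem of Vaught \cite{vaught} says that no complete theory has exactly two countable models. Examples of Ehrenfeucht, published in the same paper, show that every finite number $n\ge 3$ does occur. Complete theories with finitely many countable models, but more than one, are called \emph{Ehrenfeucht theories}. The \emph{spectrum} of such a theory is the set of its countable models that have computable copies, and the \emph{spectrum problem} asks which sets can be spectra. The first case is that of three models. These are always the prime model, the saturated model, and a \emph{middle} model that realizes all types without being saturated.

The analogous problem for decidable models goes back to the 1970s. Peretyat'kin \cite{peretyatkin} found, for every $n\ge3$, a decidable theory with $n$ models of which only the prime one is decidable. Here there are also restrictions. By a theorem of Morley \cite{morley} and Millar \cite{millar}, if some decidable model realizes all types, then the saturated model is decidable.

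For computable models, Khoussainov, Nies, and Shore \cite{kns} constructed a theory with three models of which only the saturated one is computable. Gavryushkin gave an Ehrenfeucht theory whose prime and saturated models are computable while some other model is not \cite{gav07}. He also gave one with two mutually elementarily embeddable models of which exactly one is computable \cite{gav10}, and presented it as a step towards a description of all spectra. Each of these constructions produces a particular pattern, and we know of no general description in the literature.

Here we prove that every pattern occurs. Let $T$ be any Ehrenfeucht theory and let $\mathcal S$ be any set of its models that have copies with arithmetical elementary diagrams. We construct a theory in a finite signature whose models correspond to those of $T$, with the same elementary embeddability relation, and whose spectrum corresponds to $\mathcal S$ (Theorem \ref{main}). The hypothesis on $\mathcal S$ is automatic for Ehrenfeucht's examples, so for each $n\ge 3$ all $2^n$ sets of their models are realized (Corollary \ref{all_n}). For three models this solves the spectrum problem completely (Corollary \ref{three}). It also shows that the Morley--Millar restriction has no analogue for computable models.

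Our starting point is the method by which Pakhomov \cite{pakhomov} circumvented Tennenbaum's theorem. He replaced membership by a generic relation from which membership is recovered with a universal quantifier. The new relation has so many extensions that elements created on a wrong guess can always be reused, and so a $\Delta^0_2$ model becomes computable. Maia \cite{maia} iterated this and extracted a general jump inversion theorem. We apply the idea to a part of the signature only: some relations are hidden behind many quantifiers and the others stay visible (Theorem \ref{hiding}). We then hide the whole of $T$ and leave visible a definable tree, whose complexity depends on the types that the model omits.

Hiding relations behind quantifiers is also the purpose of Marker's extensions \cite{marker,gk}. Our coding of sorts by cycles is modelled on a construction of Hrushovski (see \cite[Section 7.4]{hodges}). The coding of truth values by trees is in the spirit of Ash and Knight \cite{ak}, and monotone approximations were applied to spectra in \cite{kns}.

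\section{Preliminaries}
Signatures are computable, and theories are complete and have infinite models. Unless we say otherwise, models are countable and are counted up to isomorphism. We call a model \emph{computable} if it has a copy with a computable domain and a computable atomic diagram. In the many-sorted case the sort of an element must be computable too. We call a model \emph{arithmetically decidable} if it has a copy whose elementary diagram is arithmetical. The largest element of $\omega+1$ is denoted by $\infty$.

\begin{definition}
A theory $T^*$ is a \emph{replica} of $T$ if there is a bijection $M\mapsto M^*$ from the models of $T$ to the models of $T^*$ such that
\begin{enumerate}
\item $M$ embeds elementarily into $N$ iff $M^*$ embeds elementarily into $N^*$;
\item $M$ is prime over some finite tuple iff $M^*$ is;
\item $M$ is saturated iff $M^*$ is.
\end{enumerate}
\end{definition}

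A \emph{definable expansion} of $T$ adds countably many sorts for $\emptyset$-definable sets of $T^{\mathrm{eq}}$, the maps that tie them to the old sorts, and symbols for some $\emptyset$-definable relations. By the standard properties of $T^{\mathrm{eq}}$, a theory and its definable expansion are replicas of each other.

\begin{definition}
We write $(M,\bar a)\equiv_0(N,\bar b)$ if $\bar a$ and $\bar b$ have the same first-order type. We write $(M,\bar a)\equiv_{m+1}(N,\bar b)$ if for each finite tuple $\bar c$ in $M$ there is $\bar d$ in $N$ with $(M,\bar a\bar c)\equiv_m(N,\bar b\bar d)$, and vice versa.
\end{definition}

The finiteness of Scott analysis for Ehrenfeucht theories goes back to Sacks \cite{sacks}; see \cite{grt} for recent work. We include a proof of the version that we need.

\begin{lemma}\label{rank}
If $T$ has finitely many models, then for some $m$ any two $\equiv_m$-equivalent models of $T$ are isomorphic.
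\end{lemma}
\begin{proof}
We claim that every non-empty set $\mathcal C$ of models that is closed under $\equiv_m$ contains a model $M$ such that $N\equiv_{m+3}M$ implies $N\cong M$. This suffices, since $\mathcal C\setminus\{M\}$ is then closed under $\equiv_{m+3}$ and we can remove the models one by one.

There are only countably many $\equiv_j$-classes of tuples, and we call them $j$-types. Consider the set of all models of $T$ with domain $\omega$. Let $[q,\bar n]$ be the set of those in which $\bar n$ has the $j$-type $q$, and let $\tau_j$ be the topology generated by these sets.

The topology generated by first-order formulas is Polish, and for a $0$-type $q$ the set $[q,\bar n]$ is closed in it. For a $(j+1)$-type $q$ the set $[q,\bar n]$ is $G_\delta$ in $\tau_j$, by the definition of $\equiv_{j+1}$. Refining a Polish topology by a countable partition into $G_\delta$ sets gives a Polish topology, and so does the join of countably many Polish refinements \cite[Lemma 13.3]{kechris}. Hence every $\tau_j$ is Polish.

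We work in $\tau_m$, where permutations of $\omega$ act by homeomorphisms. The copies of members of $\mathcal C$ form a non-empty open set, so the copies of some $M\in\mathcal C$ form a non-meager set. For a tuple $\bar a$ of $k$ distinct elements of $M$ put $\bar n=(0,\ldots,k-1)$ and
$$O_{\bar a}=\{N\mid (N,\bar n)\cong(M,\bar a)\}.$$
Countably many translates of $O_{\bar a}$ cover all copies of $M$, so $O_{\bar a}$ is non-meager. Moreover, it is non-meager in every open set that it meets. Indeed, the stabilizer of $\bar n$ acts transitively on $O_{\bar a}$, so countably many translates of such an open set under the stabilizer cover $O_{\bar a}$.

Being analytic, $O_{\bar a}$ is comeager in some non-empty set $[q,\bar n\bar n']$. Thus $\bar a$ has an extension of $m$-type $q$. If $(M,\bar a')\equiv_{m+1}(M,\bar a)$, then $\bar a'$ has such an extension too. Then $O_{\bar a'}$ meets $[q,\bar n\bar n']$, is non-meager there, and therefore meets $O_{\bar a}$. Hence $\equiv_{m+1}$-equivalent tuples of $M$ are automorphic.

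Now let $N\equiv_{m+3}M$ and $(M,\bar a)\equiv_{m+1}(N,\bar b)$. Choose $\bar a'$ with $(M,\bar a')\equiv_{m+2}(N,\bar b)$. It is automorphic to $\bar a$, so $(M,\bar a)\equiv_{m+2}(N,\bar b)$. Thus $\equiv_{m+1}$ has the back-and-forth property, and $N\cong M$.
\end{proof}

\section{A finite signature with hidden relations}\label{sec_hiding}
In this section we fix a number $\ell\ge1$ and a theory $T^+$ with sorts indexed by $m<\omega$ and binary relation symbols $R_0,R_1,\ldots$. The symbols are computably divided into \emph{visible} and \emph{hidden} ones. We assume that equality on each sort is among the visible symbols, and that the negation of each symbol is given by a symbol of the same kind, which can be found computably. The \emph{visible part} of a model consists of all its sorts with the visible relations.

Let $\sigma$ be the signature with binary symbols $E,G,W_0,\ldots,W_{\ell-1}$ and a ternary symbol $S$.

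\begin{definition}
An \emph{$n$-circuit} in a $\sigma$-structure is a set of $n\ge3$ points such that $G$ holds for all pairs of distinct points of the set and $E$ induces a directed $n$-cycle on it. A \emph{name of sort $m$} is a $(2m+3)$-circuit. A \emph{$k$-link} is a triple $(D,C,C')$ such that $D$ is a $(2k+4)$-circuit, $C$ and $C'$ are names of the sorts of the two arguments of $R_k$, and $S(d,c,c')$ holds for all $d\in D$, $c\in C$, $c'\in C'$.
\end{definition}

\begin{definition}
Let $A\models T^+$. A \emph{frame over $A$} is a $\sigma$-structure $F$ with subsets $F=X_0\supseteq X_1\supseteq\ldots\supseteq X_\ell$ and a map $v$ that sends each name to an element of $A$ of the same sort, such that:
\begin{enumerate}[label=\textnormal{(\textit{F}\arabic*)}]
\item\label{f1} if $R_k$ is visible and $(D,C,C')$ is a $k$-link, then $A\models R_k(v(C),v(C'))$;
\item\label{f2} the same holds for hidden $R_k$, provided that $D\cup C\cup C'\subseteq X_\ell$;
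\item\label{f3} for $i<\ell$ there are no $x\in X_{i+1}$ and $z\in X_i$ with $W_i(x,z)$.
\end{enumerate}
Embeddings of frames preserve the $\sigma$-relations, the sets $X_i$, their complements, and $v$. A frame $U$ is \emph{generic} if, for every finite $F\subseteq U$, every finite frame extending $F$ embeds into $U$ over $F$.
\end{definition}

Any two distinct points of a name, or of a link, occur together in a tuple of some relation. So in the \emph{free amalgam} of two frames over a common subframe, which is their union with no new tuples, every name and every link lies on one side. Hence the free amalgam is a frame. As usual, it follows that there is a countable generic frame over $A$, unique up to isomorphism over $A$. We denote its $\sigma$-reduct by $A^*$.

\begin{lemma}\label{definability}
The following hold in a generic frame over $A$.
\begin{enumerate}
\item $X_{i+1}=\{x\in X_i\mid \forall z\in X_i\;\lnot W_i(x,z)\}$ for $i<\ell$.
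\item Every element of $A$ is $v(C)$ for some name $C\subseteq X_\ell$.
\item Let $C,C'$ be names of the appropriate sorts. For visible $R_k$, we have $R_k(v(C),v(C'))$ iff there is a $k$-link $(D,C,C')$. For hidden $R_k$ the same holds if $C$, $C'$, and $D$ are required to lie in $X_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), one inclusion is \ref{f3}. If $x\in X_i\setminus X_{i+1}$, we may extend $\{x\}$ by a point $z\in X_i$ and the single tuple $W_i(x,z)$.

A proper subset of a circuit is not a circuit. So a lone name with any value of its sort is a frame, which gives (2).

In (3), a link implies the relation by \ref{f1} or \ref{f2}. Conversely, suppose that the relation holds. Extend $C\cup C'$ by a new $(2k+4)$-circuit $D\subseteq X_\ell$ and the tuples $S(d,c,c')$ for $d\in D$, $c\in C$, $c'\in C'$. The only circuit that meets $D$ is $D$ itself. So there are no new names, and the only new link is $(D,C,C')$. Thus the extension is a frame, and genericity applies.
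\end{proof}

\begin{lemma}\label{replica}
The structures $A^*$, for $A\models T^+$, are exactly the models of a theory $T^*$, and $A\mapsto A^*$ makes $T^*$ a replica of $T^+$.
\end{lemma}
\begin{proof}
Consider pairs $(A,U)$ as structures with one more sort, where $v$ is given by relations between enumerations of names and elements of $A$. Let $T^\dagger$ say that $A\models T^+$ and that $U$ is a generic frame over $A$. Genericity is a first-order scheme: for each pair of finite diagrams we quantify over the values of the finitely many names involved, subject to finitely many instances of \ref{f1} and \ref{f2}.

For a tuple $\bar x$ in $U$, let $v(\bar x)$ list the values of the names contained in $\bar x$. We claim that the type of a tuple $\bar x\bar a$ is determined by the diagram of $\bar x$ in $\sigma\cup\{X_1,\ldots,X_\ell\}$ together with the type of $v(\bar x)\bar a$ in $A$. Indeed, between $\omega$-saturated models of any size, the finite maps that preserve these data form a back-and-forth system. An element of $A$ is added by saturation. To add a point of $U$, we first add the values of the new names and then use genericity.

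In particular, $T^\dagger$ is complete. Its models correspond bijectively to those of $T^+$ by the uniqueness of generic frames. If $A\preceq B$, then the generic frame over $A$ is a frame over $B$, so it embeds into the generic frame over $B$. The resulting embedding of pairs is elementary by the claim. The converse follows by restriction. The claim also shows that $(A,U)$ is atomic over $\bar x\bar a$ iff $A$ is atomic over $v(\bar x)\bar a$, and that $(A,U)$ is saturated iff $A$ is. So $T^\dagger$ is a replica of $T^+$.

Let $T^*$ consist of the $\sigma$-sentences of $T^\dagger$. By Lemma \ref{definability}, applied first to equality and then to the other symbols, $T^\dagger$ is a definable expansion of $T^*$.
\end{proof}

We now turn to computability. Suppose that $A$ is presented so that its visible part is computable and its hidden relations are uniformly computable in $0^{(\ell)}$. Let $U$ be the generic frame over $A$, and let $U_j$ be the result of forgetting the sets $X_i$ with $i>j$. Copies of $U_j$ always take their values in the fixed presentation of $A$.

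Fix $j<\ell$. A \emph{draft} is a finite $\sigma$-structure with sets $X_0\supseteq\ldots\supseteq X_{j+1}$ and a map $v$, as in a frame, that satisfies \ref{f1} and satisfies \ref{f3} for $i\le j$. It is decidable whether a finite object is a draft. Drafts are closed under substructures, free amalgams, and removal of points from $X_{j+1}$. Every finite substructure of $U_{j+1}$ is a draft.

The next two lemmas adapt the neutral extensions and the model construction of \cite{pakhomov}.

\begin{lemma}\label{neutral}
Let $F\subseteq U_{j+1}$ be finite, and let $F'\supseteq F$ be a draft with no point of $F'\setminus F$ in $X_{j+1}$. Then $F'$ embeds into $U_{j+1}$ over $F$.
\end{lemma}
\begin{proof}
For $i>j+1$, interpret $X_i$ in $F'$ as $F\cap X_i^U$. All instances of \ref{f2}, and of \ref{f3} with $i>j$, involve only points of $X_{j+1}$. These points lie in $F$, so the instances hold. Thus $F'$ becomes a frame, and genericity applies.
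\end{proof}

\begin{lemma}\label{jump}
If $U_{j+1}$ has a $0^{(j+1)}$-computable copy, then $U_j$ has a $0^{(j)}$-computable copy.
\end{lemma}
\begin{proof}
Let $B$ be the given copy, with domain $\omega$. By the limit lemma there is a $0^{(j)}$-computable sequence of guesses $B_s$ at the restriction of $B$ to $\{0,\ldots,s\}$, including $v$, that is eventually correct on each finite set.

We build a growing draft $F$ whose domain is an initial segment of $\omega$. The only change ever made to existing points is removal from $X_{j+1}$. We also keep a list of pairs $(x_0,u_0),\ldots,(x_{n-1},u_{n-1})$ such that $x_i\mapsto u_i$ is a partial embedding of $F$ into the current guess, and no unlisted point of $F$ lies in $X_{j+1}$. Initially $F$ and the list are empty.

At stage $s$ we first cut the list to its longest initial part that is a partial embedding into $B_s$. We remove the dropped points from $X_{j+1}$. Next we add to $F$ a point that occurs in no tuple and lies only in $X_0$. Let $n$ be the current length of the list. There are two cases.
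\begin{enumerate}
\item If $n$ is even, let $u$ be the least number not among the $u_i$. Suppose that $u\le s$ and that $B_s$ induces a draft on $\{u_0,\ldots,u_{n-1},u\}$. Then we freely amalgamate this draft with $F$ over the listed points, call the new point $x$, and append $(x,u)$.
\item If $n$ is odd, let $x$ be the least unlisted point of $F$. If appending $(x,u)$ gives a partial embedding into $B_s$ for some $u\le s$, then we append it for the least such $u$.
\end{enumerate}
If the condition of the relevant case fails, we append nothing.

We prove by induction that every position of the list stabilizes. Suppose that the first $n$ pairs are final. They form a partial embedding into $B$.

If $n$ is even, then $u$ is fixed. Once the guesses are correct on $\{u_0,\ldots,u_{n-1},u\}$, a vacancy in position $n$ is filled at once by a pair that is never dropped.

If $n$ is odd, then $x$ is fixed. It is outside $X_{j+1}$ when we first try to fill position $n$, and it stays outside. So the draft on $\{x_0,\ldots,x_{n-1},x\}$ no longer changes. By Lemma \ref{neutral}, some $u$ extends the partial embedding into $B$ to $x$. Take the least one. Once the guesses are correct on $\{u_0,\ldots,u_{n-1}\}\cup\{0,\ldots,u\}$, a vacancy in position $n$ is filled at once by $(x,u)$, and this pair is never dropped.

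The odd positions make the limit map total, and the even positions make it onto. So it is an isomorphism from the limit of $F$ to $B$. All data of this limit except $X_{j+1}$ are $0^{(j)}$-computable.
\end{proof}

\begin{theorem}\label{hiding}
The theory $T^*$ is a replica of $T^+$ in a finite signature, and for every $A\models T^+$ the following hold.
\begin{enumerate}
\item If $A$ has a $0^{(\ell)}$-computable copy whose visible part is computable, then $A^*$ is computable.
\item If $A^*$ is computable, then $A$ has an arithmetical copy whose visible part is computable.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is Lemma \ref{replica}. In (1), the class of finite frames is decidable in $0^{(\ell)}$. Successive free amalgams therefore give a $0^{(\ell)}$-computable copy of $U=U_\ell$. Now we apply Lemma \ref{jump} for $j=\ell-1,\ldots,0$.

In (2), names and links in a computable copy of $A^*$ are decidable. By Lemma \ref{definability}, the visible relations between values of names are uniformly c.e. So are their negations, and hence they are uniformly computable. In particular, we can compute a least name for each value, and these names form the domain of our copy of $A$. The set $X_\ell$ is arithmetical, so by the same lemma the hidden relations are uniformly arithmetical.
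\end{proof}

\section{Definable trees}
In this section $T$ is an Ehrenfeucht theory and $\mathcal A$ is the set of its arithmetically decidable models. We assume that $\mathcal A\neq\emptyset$, so $T$ is arithmetical. By a \emph{definable set} we mean a finite disjoint union of $\emptyset$-definable subsets of powers $M^n$, $n\ge0$, taken uniformly in $M\models T$.

\begin{definition}
A model $M$ is \emph{full} if, whenever $\Gamma(\bar x,\bar z)$ is an arithmetical set of formulas and $\Gamma(\bar a,\bar z)$ is finitely satisfiable in $M$, the set $\Gamma(\bar a,\bar z)$ is realized in $M$.
\end{definition}

At most one member of $\mathcal A$ is full. Indeed, all types realized in members of $\mathcal A$ are arithmetical, so two full members are isomorphic by back-and-forth.

\begin{lemma}\label{short}
There are definable sets $P\neq\emptyset$ and $Z$, a definable map $Z\to P$ with fibers $Z_p$, and a function $\kappa\colon Z\to\omega+1$ such that:
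\begin{enumerate}
\item the sets $\{\kappa=n\}$, for $n<\omega$, are defined by an arithmetical sequence of formulas;
\item in every model, $\kappa$ takes every finite value on every fiber $Z_p$;
\item a model in $\mathcal A$ is full iff $\kappa$ takes the value $\infty$ on all of its fibers.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_0,\theta_1,\ldots$ be formulas such that $\theta_0$ is valid and $\theta_{n+1}$ implies $\theta_n$. The \emph{level} of a tuple is the supremum of those $n$ for which it satisfies $\theta_n$.

Since $T$ is not $\aleph_0$-categorical, the Boolean algebra of formulas in some variables $\bar w$ is infinite. We split it repeatedly, each time keeping a part below which the algebra is infinite. This gives an arithmetical sequence whose level function $\kappa_0(\bar w)$ takes every finite value.

Let $M\in\mathcal A$ be not full, as witnessed by $\Gamma(\bar a,\bar z)$. Pass to conjunctions and then to an arithmetical subsequence. We get a level function $\lambda(\bar x,\bar z)$ such that $\lambda(\bar a,\cdot)$ takes in $M$ every finite value but not $\infty$. Let $d(\bar x)$ be the least $n$ such that either no $\bar z$ has $\lambda(\bar x,\bar z)=n$, or no $\bar z$ has $\lambda(\bar x,\bar z)>n$. If there is no such $n$, let $d(\bar x)=\infty$. Put
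$$\kappa(\bar x,\bar z,\bar w)=\begin{cases}\lambda(\bar x,\bar z)&\text{if }\lambda(\bar x,\bar z)<d(\bar x),\\ d(\bar x)+\kappa_0(\bar w)&\text{otherwise.}\end{cases}$$
The condition $\kappa=n$ is first-order, since it depends only on $\lambda$, $d$, and $\kappa_0$ truncated at $n+1$. Over any $\bar x$, the values below $d(\bar x)$ are taken by the first clause. If $d(\bar x)$ is finite, then some $\bar z$ has $\lambda(\bar x,\bar z)\ge d(\bar x)$, so the other finite values are taken by the second clause. Over $\bar a$ in $M$ the value $\infty$ is not taken.

Let $P$ be the disjoint union of the spaces of tuples $\bar x$, one for each non-full $M\in\mathcal A$, with the fibers and functions just described. Add one more point, whose fiber carries $\kappa_0$. In a full model, every fiber realizes the arithmetical set $\{\kappa>n\mid n<\omega\}$.
\end{proof}

We fix these data. A point $p\in P$ of a model is \emph{long} if $\kappa$ takes the value $\infty$ on $Z_p$, and \emph{short} otherwise.

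\begin{definition}
A \emph{tree} is a many-sorted structure of the following kind. Its sorts are arranged in a rooted tree of finite height, possibly infinitely branching. Each non-root sort has a \emph{parent map} to the preceding sort. Each terminal sort carries unary predicates $L_0\supseteq L_1\supseteq\ldots$, where $L_0$ is the whole sort, and its elements are called \emph{leaves}.

The \emph{value} of a leaf $y$ is its \emph{label} $\sup\{l\mid L_l(y)\}\in\omega+1$. The value of any other node is the set of pairs (sort, value) of its children. A tree is \emph{ample} if each non-root node has infinitely many siblings of the same sort and value. A value is \emph{computable} if it is the value of the root of a computable ample tree.
\end{definition}

We usually suppress sorts when writing values. For example, $\omega$ and $\omega+1$ are computable values of nodes whose children are leaves of a single sort.

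\begin{lemma}\label{values}
For trees of height at most $h$ that are computable in an oracle, equality of values of nodes is $\Pi^0_{2h+1}$ in that oracle. Two arithmetical ample trees in the same signature, each with a single root, are arithmetically isomorphic if their roots have the same value.
\end{lemma}
\begin{proof}
Equality of labels is $\Pi^0_1$, and each further level adds two quantifiers. For the second assertion, we match the children of matched nodes by back-and-forth, preserving sorts and values. This is possible by ampleness.
\end{proof}

A \emph{definable tree over $Y$} is a tree in a computable signature with root sort $Y$, whose sorts, maps, and predicates are definable by an arithmetical list of formulas. We use four operations on definable trees.
\begin{enumerate}
\item The \emph{pullback} along a definable map $Y'\to Y$ is formed by fiber products. It gives each $y'$ the value of its image.
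\item Two trees in the same signature over $Y_1$ and $Y_2$ are \emph{glued} to a tree over $Y_1\sqcup Y_2$ by taking disjoint unions.
\item The \emph{product} of a uniformly given, finite or infinite, sequence of trees over $Y$ of positive bounded height identifies their roots and keeps their other sorts disjoint. The value of $y$ amounts to the sequence of its values in the factors.
\item Given a tree over $Y'$ and a definable map $Y'\to Y$, the \emph{collection} adds $Y$ as a new root sort. The value of $y$ is the set of values of its preimages.
\end{enumerate}
Sequences and sets of uniformly computable values, formed as in (3) and (4), are again computable values.

\begin{definition}
An infinitary formula is \emph{admissible} if it is built from first-order formulas by negation and by the operation $\exists\bar y\bigwedge_n$, nested to a bounded depth, and satisfies two effectiveness conditions. Its \emph{skeleton}, that is, everything except the first-order formulas it starts from, must be computable. The list of those first-order formulas must be arithmetical. Here $\bar y$ is a finite, possibly empty, tuple.
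\end{definition}

\begin{definition}
A \emph{display} of a formula $\psi(\bar x)$ consists of a definable tree $\mathfrak D$ over $P\times M^{|\bar x|}$, definable trees $\mathfrak D^+,\mathfrak D^-$ over $P$ in the same signature, and computable values $V^+\ne V^-$ and $V^0$, such that in every model:
\begin{enumerate}[label=\textnormal{(\textit{D}\arabic*)}]
\item if $p$ is long, then all three trees have the value $V^0$ at all roots over $p$;
\item if $p$ is short, then $\mathfrak D^\pm$ has the value $V^\pm$ at $p$, and $\mathfrak D$ has the value $V^+$ at $(p,\bar a)$ if $\psi(\bar a)$ holds and $V^-$ otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}\label{display}
Every admissible formula has a display.
\end{lemma}
\begin{proof}
Let $\psi$ be first-order. We give $(p,\bar a)$ a leaf with label $\kappa(z)$ for each $z\in Z_p$, and one more leaf with label $\infty$ if $\psi(\bar a)$ holds. In $\mathfrak D^+$ the extra leaf is always present, and in $\mathfrak D^-$ it never is. Then $V^+=V^0=\omega+1$ and $V^-=\omega$.

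For a negation, we exchange $+$ and $-$.

Now suppose that formulas $\psi_n(\bar x,\bar y)$ have displays $\mathfrak D_n,\mathfrak D_n^\pm,V_n^\pm,V_n^0$ of bounded height. We display $\exists\bar y\bigwedge_n\psi_n$ in two cases: when there are finitely many $\psi_n$, and when each $\psi_{n+1}$ implies $\psi_n$.

Over a short point, the product of the $\mathfrak D_n$ has at each root a value $(V_n^{\varepsilon_n})_n$, where the signs $\varepsilon_n$ record which $\psi_n$ hold. Distinct sequences of signs give distinct values. Let $V^-$ be the set of the values given by the following sequences. In the first case, we take all sequences that contain a minus. In the second case, we take the sequences of finitely many pluses followed by minuses only. Put
$$V^+=V^-\cup\{(V_n^+)_n\},\qquad V^0=\{(V_n^0)_n\}.$$

We construct an auxiliary tree $\mathfrak J$, whose roots lie over $P$. In the first case, we glue the finitely many products of trees $\mathfrak D_n^\pm$ that have at least one factor $\mathfrak D_n^-$. In the second case, $\mathfrak J$ is a product over $Z$. Its $n$-th factor is glued from the pullback of $\mathfrak D_n^+$ to $\{\kappa>n\}$ and the pullback of $\mathfrak D_n^-$ to $\{\kappa\le n\}$. In both cases, the set of values of the roots of $\mathfrak J$ over $p$ is $V^-$ for short $p$ and $V^0$ for long $p$.

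Let $\mathfrak D^-$ be the collection of $\mathfrak J$ over $P$. For $\mathfrak D^+$, we first glue to $\mathfrak J$ the product of the $\mathfrak D_n^+$ and then collect. For $\mathfrak D$, the children of $(p,\bar a)$ are the roots of $\mathfrak J$ over $p$ and all the roots $(p,\bar a,\bar b)$ of the product of the $\mathfrak D_n$. Over a short point, a root of the latter kind contributes a value outside $V^-$ exactly when all $\psi_n(\bar a,\bar b)$ hold, and this value is $(V_n^+)_n$. So we have a display.

For arbitrary $\psi_n$, we use the first case with empty $\bar y$ to display $\psi_0\land\ldots\land\psi_n$ for each $n$. Then we apply the second case to these conjunctions.

All these steps are uniform, and each level of nesting increases the height by at most two. The signature and the three values depend only on the skeleton, and are obtained from it computably. So the recursion yields definable trees and computable values.
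\end{proof}

\section{Replicas with a prescribed spectrum}
We can now prove the main result. The proof uses two families of trees. The first one excludes all unwanted models that have a short point. It cannot exclude the full model, in which displays carry no information. The second family does this: it is computable as soon as there is one short point, but not when all points are long.

\begin{theorem}\label{main}
Let $T$ be an Ehrenfeucht theory and let $\mathcal S$ be any set of its arithmetically decidable models. Then $T$ has a replica $T^*$ in a finite signature such that $M^*$ is computable iff $M\in\mathcal S$.
\end{theorem}
\begin{proof}
We assume for now that $\mathcal A\ne\emptyset$ and use the notation of the previous section.

\emph{A sentence that defines $\mathcal S$.} For each $N\in\mathcal S$, fix a copy with domain $\omega$ and an arithmetical elementary diagram. Let $\varphi^0_{N,\bar a}(\bar x)$ be the conjunction whose $i$-th term is the $i$-th formula in $\bar x$ or its negation, whichever holds of $\bar a$. Put
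$$\varphi^{m+1}_{N,\bar a}(\bar x)=\bigwedge_{\bar c}\exists\bar y\,\varphi^m_{N,\bar a\bar c}(\bar x,\bar y)\;\land\;\bigwedge_k\forall y_1\ldots y_k\bigvee_{\bar c\in N^k}\varphi^m_{N,\bar a\bar c}(\bar x,\bar y).$$
The formula $\varphi^m_{N,\bar a}$ defines the $\equiv_m$-class of $(N,\bar a)$. It is admissible once $\forall$ and $\bigvee$ are rewritten using negation. Take $m$ from Lemma \ref{rank} and let $\varphi$ be $\bigvee_{N\in\mathcal S}\varphi^m_{N,\emptyset}$. This admissible sentence holds exactly in the members of $\mathcal S$. By Lemma \ref{display}, it has a display $\mathfrak D,\mathfrak D^\pm,V^\pm,V^0$.

\emph{The first family.} Let $\mathfrak F$ be the tree over $P$ in which $p$ has a leaf with label $\kappa(z)$ for each $z\in Z_p$. Its value is $\omega$ at short points and $\omega+1$ at long points. Let $h$ be the height of $\mathfrak F\times\mathfrak D$, and choose an arithmetical set $K$ that is not $\Sigma^0_{2h+2}$.

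We define trees $\mathfrak K_e$ over a single point. For $e\notin K$, we collect $\mathfrak F\times\mathfrak D^+$. For $e\in K$, we glue $\mathfrak F\times\mathfrak D^+$ to $\mathfrak F\times\mathfrak D$ and collect the result. Two properties are immediate from the definition of a display.
\begin{enumerate}[label=\textnormal{(\textit{K}\arabic*)}]
\item\label{k1} In a model $N\in\mathcal S$, the value of $\mathfrak K_e$ is a subset of $\{(\omega,V^+),(\omega+1,V^0)\}$ that does not depend on $e$.
\item\label{k2} In a model $M\notin\mathcal S$ with a short point, the root of $\mathfrak K_e$ has a child of value $(\omega,V^-)$ iff $e\in K$.
\end{enumerate}

\emph{The second family.} Choose a computable relation $Q$ such that the set
$$H=\{e\mid\text{for each $j$ there are only finitely many $s$ with }Q(e,j,s)\}$$
is $\Pi^0_3$-complete. Let $a(e,j)\in\omega+1$ be the number of pairs $(j',s)$ with $j'\le j$ and $Q(e,j',s)$. Let $j_e$ be the least $j$ with $a(e,j)=\infty$, and let $j_e=\infty$ if there is none. Thus $a(e,j)=\infty$ iff $j\ge j_e$, and $j_e=\infty$ iff $e\in H$.

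For $i\in\omega+1$, let $w_{e,i}$ be the sequence of sets of labels whose $j$-th term is
$$\{l\in\omega\mid l<a(e,j)\}\quad\text{if }j<i,\qquad\qquad\omega+1\quad\text{if }j\ge i.$$
The condition $l<a(e,j)$ is c.e., so the values $w_{e,i}$ are uniformly computable.

Let $I=Z\sqcup P$, with its natural map to $P$. Define $\iota\colon I\to\omega+1$ to be $\kappa$ on $Z$ and $\infty$ on $P$. For each $e$ and $j$ we define a tree of height one over $I$. Let $u\in I$ lie over $p$. Its leaves are as follows, where a leaf $z\in Z_p$ has the label $\kappa(z)$.
\begin{enumerate}
\item If $\iota(u)>j$ and $a(e,j)$ is finite, they are the $z\in Z_p$ with $\kappa(z)<a(e,j)$.
\item If $\iota(u)>j$ and $a(e,j)=\infty$, they are all $z\in Z_p$.
\item If $\iota(u)\le j$, they are all $z\in Z_p$ and one more leaf with label $\infty$.
\end{enumerate}
These conditions are first-order for fixed $e$ and $j$, and the formulas are arithmetical in $e$ and $j$. Let $\mathfrak H_e$ be obtained by taking the product over all $j$ and collecting over a single point.

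If $p$ is short, then $u$ has the value $w_{e,\iota(u)}$. If $p$ is long, then clause (2) also produces the label $\infty$, so $u$ has the value $w_{e,\min(\iota(u),j_e)}$. Over every $p$, the function $\iota$ takes all values in $\omega+1$. This gives the following properties.
\begin{enumerate}[label=\textnormal{(\textit{H}\arabic*)}]
\item\label{h1} In a model with a short point, the value of $\mathfrak H_e$ is $\{w_{e,i}\mid i\in\omega+1\}$. It is computable uniformly in $e$.
\item\label{h2} In a model without short points, the value of $\mathfrak H_e$ is $\{w_{e,i}\mid i\le j_e\}$. Hence its root has a child without leaves of label $\infty$ iff $e\in H$.
\end{enumerate}

\emph{The theory.} If $\mathcal A\setminus\mathcal S$ contains a full model, let $\mathfrak T$ be the product of all $\mathfrak K_e$ and all $\mathfrak H_e$. Otherwise let $\mathfrak T$ be the product of all $\mathfrak K_e$. We make $\mathfrak T$ ample without changing any values. To do so, we replace each sort $Y$ of depth $d$ by $Y\times M^d$ and let the parent maps forget the last of the new coordinates.

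Let $T^+$ be the definable expansion of $T$ whose sorts are the powers $M^n$ and the sorts of $\mathfrak T$. The visible relations are the equalities, the graphs of the parent maps, and the predicates $L_l$. The hidden relations are:
\begin{enumerate}
\item the graphs of the projections $M^n\to M$;
\item a predicate on $M^n$ for each formula of $T$ in $n$ variables;
\item for each sort $Y$ of $\mathfrak T$ and all $i,n$, a relation between $Y$ and $M^n$, which is the graph of the inclusion of the $i$-th summand of $Y$ if this summand is a subset of $M^n$, and is empty otherwise.
\end{enumerate}
We add the negations of all these relations, and we regard unary predicates as binary ones with a dummy argument. The signature is computable and has the form required in Section \ref{sec_hiding}. We write $M^+$ for the expansion of $M$.

Let $N\in\mathcal S$. Its fixed copy gives an arithmetical copy of $N^+$ in which the sort $N^n$ is $\omega^n$. If the trees $\mathfrak H_e$ were included, then $N$ is not the full model, so it has a short point. By \ref{k1} and \ref{h1}, the root of $\mathfrak T$ has a computable value in $N$. By Lemma \ref{values}, the tree is arithmetically isomorphic to a computable one. Transporting the hidden relations along this isomorphism, we get an arithmetical copy of $N^+$ whose visible part is computable.

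Since $\mathcal S$ is finite, we can choose $\ell\ge1$ such that all these copies are $0^{(\ell)}$-computable. Let $T^*$ be given by Theorem \ref{hiding} for this $\ell$, and put $M^*=(M^+)^*$. Then $T^*$ is a replica of $T$, and $N^*$ is computable for all $N\in\mathcal S$.

\emph{The other models.} Suppose that $M^*$ is computable and $M\notin\mathcal S$. By Theorem \ref{hiding}, $M^+$ has an arithmetical copy whose visible part is computable. Its hidden relations give the elementary diagram of $M$, so $M\in\mathcal A$.

If $M$ is not full, then it has a short point. By \ref{k2} and Lemma \ref{values}, the set $K$ is $\Sigma^0_{2h+2}$, contrary to its choice.

If $M$ is full, then it has no short points and the trees $\mathfrak H_e$ were included. By \ref{h2}, we have $e\in H$ iff the root has a child in $\mathfrak H_e$ such that every leaf of this child fails some $L_l$. In a computable tree this condition is $\Sigma^0_3$, which contradicts the $\Pi^0_3$-completeness of $H$.

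Finally, if $\mathcal A=\emptyset$, then $\mathcal S=\emptyset$. We define $T^+$ as above but without $\mathfrak T$, and take $\ell=1$. No $M^*$ is computable, since as before this would imply $M\in\mathcal A$.
\end{proof}

\section{Conclusions}
Ehrenfeucht's theory $T_n$, for $n\ge3$, describes a dense linear order without endpoints, with an increasing sequence of constants and a partition into $n-2$ dense sets, the first of which contains the constants. It has $n$ models, and all of them are decidable. So Theorem \ref{main} applies to every set of its models.

\begin{corollary}\label{all_n}
For every $n\ge3$, each of the $2^n$ sets of models of $T_n$ corresponds to the spectrum of a replica of $T_n$ in a finite signature.
\end{corollary}

A replica of $T_3$ has three models, and the bijection respects the prime, the middle, and the saturated one. This gives the complete list of spectra in the first case of the problem.

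\begin{corollary}\label{three}
Every subset of $\{\text{prime},\text{middle},\text{saturated}\}$ is the spectrum of a theory in a finite signature with exactly three countable models.
\end{corollary}

In particular, the middle model can be the only computable one, and the saturated model can be the only non-computable one. Neither is possible for decidable models, by the theorem of Morley and Millar quoted in the introduction. So Theorem \ref{main} fails if ``computable'' is replaced by ``decidable''.

Our method has a limit. It recovers $M$ arithmetically from $M^*$, so it cannot make $M^*$ computable unless $M$ is arithmetically decidable. Even decidable Ehrenfeucht theories can have models that are not arithmetically decidable \cite{reed}. A positive answer to the next question would remove the hypothesis on $\mathcal S$ from Theorem \ref{main}.

\begin{question}
Does every Ehrenfeucht theory have a replica all of whose models are arithmetically decidable?
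\end{question}

The theories that we construct are in general undecidable, since the sets $K$ and $H$ are written into their axioms.

\begin{question}
Which sets of models are the spectra of decidable Ehrenfeucht theories?
\end{question}

\end{document}
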